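\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}\def\Af{\mathbb A}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cV{\mathcal V}\def\gM{\mathfrak M}\def\gm{\mathfrak m}
\def\eu{\mathsf e}\def\bg{\boldsymbol g}

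\begin{document}
\title{Hypergeometric periods for arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Birkhoff problem with parameters for the Gauss--Manin system of the integrals $\int h_1^{s_1}\cdots h_p^{s_p}e^{-f/\theta}\omega$, where $f$ is any regular function and the $h_i$ are any invertible functions on a smooth quasi-projective variety. We deduce that Sabbah's formula for the determinant of the periods of $f^s$, proved for a tame polynomial with smooth zero fibre, extends to every polynomial, with one more factor given by the spectrum at $f=0$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a nonconstant polynomial in $n\ge2$ variables. The integrals $\int_\gamma f^s\omega$, where $\omega$ is a rational $n$-form with poles on $f=0$ at most, satisfy a linear system of difference equations in $s$, of some rank $r$. Its determinant is a rational function. Hence the determinant of a matrix of such integrals is a product of $\Gamma$ factors, up to an exponential and a periodic function. Varchenko \cite{V} computed this product for some special polynomials and for hyperplane arrangements. Loeser and Sabbah \cite{LS} found it in general, up to the rational factor caused by a change of forms.

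Douai \cite{Do} conjectured that, for a convenient nondegenerate polynomial and suitable forms, the product is given exactly by the spectrum. Sabbah \cite[Cor.~13.8]{S} proved this when $f$ is cohomologically tame and $0$ is not a critical value. The determinant of the system is then $c\,(s+1)^r/\SP_\infty(s+1)$, where $\SP_\infty$ is the spectral polynomial at infinity. The formula comes from his main theorem \cite[13.1, 13.4]{S}: the Brieskorn lattice of a tame function on an affine manifold induces a Hodge filtration, and therefore has a \emph{very good basis}. In such a basis $t=\theta^2\partial_\theta$ has matrix $A_0+\theta A_1$, where $A_0$ is constant and $A_1$ is the diagonal matrix of the spectrum.

N\'emethi and Sabbah \cite{NS} extended these results to M-tame functions. With vanishing cycles at infinity the Brieskorn module ceases to be of finite type, as Dimca and M.~Saito showed \cite{DS}, and it has to be replaced with a module of logarithmic forms. The Hodge theory of the latter is due to Yu \cite{Y}, Esnault, Sabbah and Yu \cite{ESY}, and Sabbah and Yu \cite{SY}. Qin and Zhang \cite{QZ} identified the resulting numbers with limit Hodge numbers for every $f$. These works concern the integrand $e^{-f/\theta}$ alone.

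In this paper we consider the integrals
\[
\int h_1^{s_1}\cdots h_p^{s_p}\,e^{-f/\theta}\,\omega ,
\]
where $f$ is regular and the $h_i$ are invertible on a smooth quasi-projective variety $U$. Fix $\alpha\in\QQ^p$ and put $\lambda=\theta(s-\alpha)$. Logarithmic forms define in each degree $m$ a $\CC[\lambda,\theta]$-module $G^m_\alpha$, on which $t=\theta^2\partial_\theta$ acts, $s$ being kept fixed. Our main result (Theorem \ref{main}) puts $G^m_\alpha$ in Birkhoff normal form, with no assumption on $U,f,h,\alpha$ or $m$. If $\alpha$ avoids a locally finite family of hyperplanes, the \emph{walls}, the module is moreover free, and the normal form is a basis $\bg$ with
\[
t\bg=\bigl(A_0(\lambda)+\theta A_1\bigr)\bg ,
\]
where $A_0$ is polynomial and $A_1$ is constant and diagonal. For $p=0$ and $f$ tame this is a very good basis of the Brieskorn lattice (\S\ref{tame}).

There are two consequences for hypergeometric periods. For any number of exponents we get a free $\CC[s]$-lattice in the Mellin transform, on which the difference equations are singular only along walls and have an explicit determinant (Theorem \ref{mellin}). For one polynomial we remove both hypotheses from Sabbah's formula (Theorem \ref{det}): \emph{for every $f$ there is a basis of forms, independent of $s$, in which the determinant is}
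\[
c\,(s+1)^r\,\frac{\SP_0(s+1)}{\SP_\infty(s+1)} .
\]
Here $\SP_0$ is the Hodge spectral polynomial of the vanishing cohomology over $0$, including the part which comes from infinity. The proof uses the normal form both off the walls and on them.

We claim no novelty for the case $p=0$ of Theorem \ref{main}, which is essentially contained in \cite{ESY,SY} and M.~Saito's criterion \cite{Sa89}. For $p>0$ we know of such bases only in special cases, such as hyperplane arrangements \cite{MTV} and mirrors of toric manifolds \cite{I}. Several ideas of the proof are borrowed. The use of Deligne's splitting comes from \cite{Sa89}, the filtration from \cite{Y}, and its relation with nearby cycles at infinity from \cite{S97}. Mixed Hodge structures on complexes truncated in $s$ occur in \cite{EH} and \cite{DY}. Davis and Yang \cite{DY} also develop wall-crossing for $\mathcal D[s]$-modules, and prove that the sheaves involved are flat over $\CC[s]$.

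We do not extend the statements of \cite{S} on duality and on the weight filtration. In Theorem \ref{det}, when $0$ is an atypical value, we control the determinant but not the whole matrix, and the forms may have poles on $f=0$.

Part I is algebraic and reduces the Birkhoff problem with parameters to a graded problem. Part II solves the graded problem by Hodge theory and gives the applications.

\part{Good bases with parameters}

\section{Brieskorn modules and normal forms}

Let $R=\CC[\lambda_1,\dots,\lambda_p]$, $p\ge0$, and give degree one to each $\lambda_i$ and to $\theta$. Gradings and filtrations $V_\bullet$ are indexed by $\frac1\nu\ZZ$ for a fixed integer $\nu\ge1$. These filtrations are increasing, exhaustive and bounded below. On a graded module, $\eu$ denotes the operator which multiplies a homogeneous element by its degree.

\begin{definition}
A \emph{Brieskorn module} is a filtered $R[\theta]$-module $(G,V_\bullet)$ with a $\CC$-linear operator $t$ such that $tV_\beta\subset V_{\beta+1}$ and $t\varphi-\varphi t=\theta\,\eu(\varphi)$ for $\varphi\in R[\theta]$.

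Let $\sigma$ be the endomorphism of $\gr G$ equal to $t-\beta\theta$ on $\gr_\beta G$. It is $R[\theta]$-linear of degree one. A \emph{splitting} is a finitely generated graded $R$-submodule $J\subset\gr G$, stable under $\sigma$, such that $J[\theta]:=J\otimes_\CC\CC[\theta]\to\gr G$ is bijective.
\end{definition}

Let $J$ be a finitely generated graded $R$-module, and let $A_0\in\End_R(J)$ be a sum of homogeneous maps of degrees $\le1$. With the filtration by total degree and
\[
t=A_0+\theta\,\eu ,
\]
$J[\theta]$ is a Brieskorn module, which we call a \emph{normal form}. If $J$ has a homogeneous basis $\bg$, written as a column, then $t\bg=(A_0(\lambda)+\theta A_1)\bg$, where $A_1$ is the diagonal matrix of the degrees.

\begin{theorem}\label{lift}
Let $J$ be a splitting of a Brieskorn module $G$. There is a unique pair consisting of a normal form $(J[\theta],A_0)$ and an isomorphism of Brieskorn modules $w:J[\theta]\to G$ such that $\gr w$ is the given identification.
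\end{theorem}

The module $J$ is not assumed to be free.

\section{The Birkhoff problem}

If $J'$ is finitely generated, an $R[\theta]$-linear map $J'[\theta]\to J[\theta]$ is an element of $\Hom_R(J',J)[\theta]$. In particular it has a degree in $\theta$.

\begin{lemma}\label{rigid}
Let $\phi:J'[\theta]\to J[\theta]$ be a filtered $R[\theta]$-linear map between normal forms which commutes with $t$. If $\gr\phi$ sends $J'$ into $J$, then $\phi=\gr\phi$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_{\delta\ge0}\phi_\delta$ with $\phi_\delta$ homogeneous of degree $-\delta$. Commutation with $t$ reads
\[
A_0\phi-\phi A_0'=\theta\sum_\delta\delta\phi_\delta .
\]
Suppose $\phi\ne\phi_0$, and let $k\ge0$ be the largest degree in $\theta$ of the $\phi_\delta$ with $\delta>0$. The right side has degree $k+1$ in $\theta$. Since $\phi_0$ does not involve $\theta$, the left side has degree at most $k$, a contradiction.
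\end{proof}

\begin{lemma}\label{cover}
Let $J$ be a splitting of $G$, and let $\pi:F\to J$ be a graded surjection with $F$ free of finite rank. There are a normal form $(F[\theta],a)$ and a filtered $R[\theta]$-linear map $w:F[\theta]\to G$, commuting with $t$, such that $\gr w=\pi$.
\end{lemma}

\begin{proof}
Choose $a_1\in\End_R(F)$ of degree one with $\pi a_1=\sigma\pi$. Start with $a=a_1$ and any filtered lift $w$ of $\pi$. The error $Y=tw-w(a+\theta\eu)$ is $R[\theta]$-linear, and it sends $V_\beta$ into $V_{\beta+1-\delta}$ for some $\delta>0$. Let $y=\sum\theta^ky_k$, with $y_k\in\Hom_R(F,J)$, be the induced graded map of degree $1-\delta$.

Add to $w$ a lift of a map $x=\sum\theta^kx_k:F[\theta]\to J[\theta]$ of degree $-\delta$, and add to $a$ an element $a'\in\End_R(F)$ of degree $1-\delta$. This replaces $y$ with
\[
y+\sigma x-xa_1-\delta\theta x-\pi a'.
\]
Take $x_k=0$ for large $k$ and, by descending induction,
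\[
\delta x_k=y_{k+1}+\sigma x_{k+1}-x_{k+1}a_1\qquad(k\ge0).
\]
As $F$ is free, we can then choose $a'$ with $\pi a'=y_0+\sigma x_0-x_0a_1$. The new $y$ vanishes, so $\delta$ has increased by at least $1/\nu$. Since $F$ has finite rank and $V_\bullet G$ is bounded below, $Y=0$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Take $w$ as in Lemma \ref{cover}. Since $\gr w$ is onto, $w$ is onto and strict. Its kernel $K$, with the induced filtration, is a Brieskorn module with splitting $\Ker\pi$. Lemma \ref{cover} applied to $K$ gives a map of normal forms $w':F'[\theta]\to F[\theta]$ with image $K$, such that $\gr w'$ maps $F'$ onto $\Ker\pi$. By Lemma \ref{rigid}, $K=(\Ker\pi)[\theta]$. Thus $\Ker\pi$ is stable under $a=t-\theta\eu$, and $G=F[\theta]/K$ is a normal form. Uniqueness follows from Lemma \ref{rigid}.
\end{proof}

\part{The Gauss--Manin system of an arbitrary function}

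\section{The logarithmic Brieskorn module}\label{setup}

Let $U$ be a smooth connected quasi-projective variety of dimension $n$, let $f\in\cO(U)$, possibly zero, and let $h_1,\dots,h_p\in\cO(U)^*$. Choose a smooth projective $X\supset U$ such that $D=X-U$ is a divisor with simple normal crossings and $f$ extends to a morphism $X\to\PP^1$. The letter $E$ denotes a component of $D$, and $P=\sum e_EE$ is the pole divisor of $f$. Put
\[
\Omega^q=\Omega^q_X(\log D),\qquad L_E(s)=\sum_is_i\ord_Eh_i .
\]
The \emph{walls} are the hyperplanes $L_E(s)=k$, where $k\in\ZZ$, $E\not\subset P$ and $L_E\ne0$.

Fix $\alpha\in\QQ^p$ and put $\lambda=\theta(s-\alpha)$. For $\gamma\in\QQ$ let
\[
\cL_\gamma=\cO_X\Bigl(\sum_E\lfloor L_E(\alpha)+\gamma e_E\rfloor E\Bigr),
\qquad
\eta=\sum_i(\lambda_i+\alpha_i\theta)\frac{dh_i}{h_i}.
\]
We choose $\nu$ so that $\cL_\gamma$ jumps only at points of $\frac1\nu\ZZ$. The \emph{logarithmic Brieskorn module} is the hypercohomology $G^m_\alpha=H^m(X,C)$ of
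\[
C=\bigl(\Omega^\bullet\otimes\cL_0(*P)\otimes R[\theta],\ \nabla=\theta d+\eta-df\bigr).
\]

Let $\eu$ act on the factor $R[\theta]$, and put $t=\theta(\eu-q)+f$ on $C^q$. This operator commutes with $\nabla$, because $[\eu-q,\nabla]=df$ and $[f,\nabla]=-\theta\,df$. The subsheaves
\[
V_\beta C^q=\bigoplus_{0\le k\le\beta+q}\Omega^q\otimes\cL_{\beta+q-k}\otimes R[\theta]_k
\]
form subcomplexes, and $\lambda_i,\theta,t$ send $V_\beta C$ into $V_{\beta+1}C$.

On $G^m_\alpha$ we shift both structures by $m$: the operator $t$ is the one induced by $t+m\theta$, and $V_\beta G^m_\alpha$ is the image of $H^m(X,V_{\beta-m}C)$. Then $G^m_\alpha$ is a Brieskorn module. On an $m$-form $\omega$, $t$ is the action of $\theta^2\partial_\theta$ on $h^se^{-f/\theta}\omega$ at fixed $s$.

\begin{theorem}\label{main}
For all $U,f,h,\alpha$ and $m$, the following hold.
\begin{enumerate}
\item The maps $H^m(X,V_\beta C)\to G^m_\alpha$ are injective. The space $\gr_\beta G^m_\alpha$ is the step $F^{m-\lfloor\beta\rfloor}$ of the Hodge filtration of the mixed Hodge structure $H^m(X,K_{b,N})$ of \S\ref{hodge}, where $b=\beta-\lfloor\beta\rfloor$ and $N\gg0$.
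\item The module $G^m_\alpha$ is a normal form. That is, there are a finitely generated $R$-submodule $W\subset G^m_\alpha$, a grading of $W$, and $A_0\in\End_R(W)$ such that
\[
V_\beta G^m_\alpha=\bigoplus_{k\ge0,\ \gamma+k\le\beta}\theta^kW_\gamma,
\qquad tw=A_0w+\gamma\theta w\quad(w\in W_\gamma),
\]
and $G^m_\alpha=W[\theta]$.
\item If $\alpha$ lies on no wall, $W$ is free. Thus $G^m_\alpha$ has a basis $\bg$ over $R[\theta]$ with $t\bg=(A_0(\lambda)+\theta A_1)\bg$, where $A_1$ is constant and diagonal. The entries of $A_1$ lie in $[0,m]\cap\QQ$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{hodge}.

\subsection*{Examples}
Take $U=\CC^*$, $h=x$ and $\alpha=0$. For $f=x+1/x$ there are no walls. The forms $g_0=dx/x$ and $g_1=fg_0$ satisfy $tg_0=g_1$ and $tg_1=(4+\lambda^2)g_0+\theta g_1$, which is Bessel's equation. For $f=0$ the point $\alpha$ is on a wall and $G^1_0=R[\theta]/(\lambda)$, so the assumption in (3) cannot be dropped.

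\subsection*{The residue homotopy}
Let $\Delta=\sum m_EE$, and let $x$ be a local coordinate defining $E$. Contraction with $x\partial_x$ gives an operator $\iota$ on $\Omega^\bullet\otimes\cO_E(\Delta)$ which does not depend on the coordinates. Its kernel and its image are both $\Omega^\bullet_E(\log(D-E))\otimes\cO_E(\Delta)$. If $\xi$ is a logarithmic one-form with residue $\rho$ along $E$, Cartan's formula gives the classical identity (cf.\ \cite{EV})
\begin{equation}\label{res}
\iota\,(\theta d+\xi)+(\theta d+\xi)\,\iota=\rho-m_E\theta .
\end{equation}
If $E\not\subset P$, it remains true after tensoring with $\cO(*P)$ and adding $-df$ to $\xi$.

\begin{lemma}\label{compare}
The restriction $G^m_\alpha\to H^m(U,C|_U)$ becomes bijective after inverting $\theta$ and the nonzero polynomials $L_E(s)-k$, where $E\not\subset P$ and $k>L_E(\alpha)$ is an integer.
\end{lemma}

\begin{proof}
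Increase the pole orders along the components $E\not\subset P$ one at a time. By \eqref{res}, the cohomology of each successive quotient is killed by one of the elements $\theta(L_E(s)-k)$. Then pass to the limit.
\end{proof}

\section{Hodge theory for the logarithmic Brieskorn module}\label{hodge}

\subsection*{The graded complex}
The sheaf $Q_\gamma=\cL_\gamma/\cL_{<\gamma}$ is supported on $P$, and multiplication by $f$ identifies $Q_\gamma$ with $Q_{\gamma+1}$. We have
\begin{equation}\label{grC}
\gr C^q=\Omega^q\otimes\Bigl(\cL_0\oplus\bigoplus_{\gamma>0}Q_\gamma\Bigr)\otimes R[\theta].
\end{equation}
An element of the summand of index $\gamma\ge0$, of degree $k$ in $(\lambda,\theta)$, has degree $\beta=\gamma+k-q$. Hence the chain map $\sigma=t-\beta\theta$ equals $f-\gamma\theta$ on that summand.

For $b\in[0,1)$, let $\cK_b$ be the sum of the summands with $\gamma\in b+\ZZ$. Then $\gr C$ is the direct sum of finitely many complexes $\cK_b$. Treating $\sigma$ as a new variable of degree one, put
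\begin{align*}
\cA&=\bigl(\Omega^\bullet\otimes\cL_0\otimes R[\theta],\ \theta d+\eta\bigr),\\
\cB_b&=\bigl(\Omega^\bullet\otimes Q_b\otimes R[\sigma,\theta],\ \theta d+\eta-(\sigma+b\theta)\,df/f\bigr).
\end{align*}
We let $\sigma$ act by zero on $\cA$.

\begin{lemma}\label{graded}
As complexes of $R[\sigma,\theta]$-modules, $\cK_b=\cB_b$ for $b\ne0$, and $\cK_0$ is the fibre product of $\cA$ and $\cB_0$ over $\cB_0/\sigma\cB_0$. In particular there is an exact sequence $0\to\sigma\cB_0\to\cK_0\to\cA\to0$.
\end{lemma}

\begin{proof}
Consider the complex $\bigoplus_{j\ge0}\Omega^\bullet\otimes Q_{b+j}\otimes R[\theta]$. It is $\cK_b$ if $b\ne0$, and it is the quotient of $\cK_0$ by $\Omega^\bullet\otimes\cL_{<0}\otimes R[\theta]$ if $b=0$. For $v\in\Omega^\bullet\otimes Q_b$, the element $\sigma^jv$ is $f^jv$ plus terms in the summands of index less than $b+j$. So this complex is $\Omega^\bullet\otimes Q_b\otimes R[\sigma,\theta]$ as a module. Its differential commutes with $\sigma$, and $fv=(\sigma+b\theta)v$, so it is $\cB_b$. For $b=0$ the summands with $j\ge1$ form $\sigma\cB_0$, which gives the description of $\cK_0$.
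\end{proof}

\subsection*{Mixed Hodge structures}
Let $D'\subset X$ be a divisor with simple normal crossings, $Y$ a union of components of $D'$, and $\cV$ an admissible variation of mixed Hodge structure on $X-D'$. We allow $\cV$ to be an eigenspace for a finite abelian group acting on a rational variation. Let $\cV_Y$ be the logarithmic extension whose residues have eigenvalues in $(0,1]$ along $Y$ and in $[0,1)$ along the other components. We use the following result of M.~Saito, for successive extensions $\cV$ of variations of rank one.

\begin{proposition}\label{saito}
The filtered complex $(\Omega_X^\bullet(\log D')\otimes\cV_Y,F)$ is naturally filtered quasi-isomorphic, up to a shift, to the de Rham complex of the mixed Hodge module which extends $\cV$ by $j_!$ along $Y$ and by $j_*$ along the other components.

Consequently, let $K$ be the total complex of a finite complex of such complexes, whose maps come from morphisms of variations, from shrinking $Y$, or from enlarging $D'$. Then $H^m(X,K)$ is functorially a mixed Hodge structure, and $H^m(X,F^rK)$ maps isomorphically onto $F^rH^m(X,K)$.
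\end{proposition}

For $Y=\emptyset$ and $Y=D'$ the first assertion is \cite[3.11, 3.27]{Sa90}; see also \cite{W}. For other $Y$ the comparison map is again induced by the inclusion of the logarithmic lattice. Both sides are exact in $\cV$ as filtered complexes, and in rank one the map is locally an external product of maps in one variable, so this case follows from the first two. The second assertion is the existence and strictness of the direct image to a point of a complex of mixed Hodge modules \cite[2.14, 4.3]{Sa90}.

Put $S=R[\sigma]$ and $\gm=(\lambda_1,\dots,\lambda_p,\sigma)$. Let $K_b$ be obtained from $\cK_b$ by setting $\theta=1$, and let $F^rK_b^q$ consist of the polynomials of degree $\le q-r$ in $(\lambda,\sigma)$. Define $K_{b,N}$ by the formulas of Lemma \ref{graded} with $\theta=1$, using $S/\gm^N$ and $S/(\gm^N,\sigma)$ in place of $S$ and $R$. Then
\begin{equation}\label{rees}
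\gr_{b-r}C=F^rK_b=F^rK_{b,N}\qquad\text{for }N>n-r,
\end{equation}
and $\theta$ corresponds to the inclusion $F^r\subset F^{r-1}$.

\begin{proposition}\label{formal}
Each $H^m(X,K_{b,N})$ is a mixed Hodge structure, and $H^m(X,\gr_{b-r}C)=F^rH^m(X,K_{b,N})$ for $N>n-r$. Moreover $H^m(X,\gr C)=J^m[\theta]$, where $J^m$ is a graded $R[\sigma]$-submodule which is finitely generated over $R$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is not constant, and choose $c$ so that $D'=D+f^{-1}(c)$ has simple normal crossings. On $X-D'$ consider $\cV=\cO\otimes S/\gm^N$ with the connection
\[
d+\sum_i(\alpha_i+\lambda_i)\,d\log h_i-(b+\sigma)\,d\log(f-c),
\]
the monomials of degree $k$ having Hodge type $(-k,-k)$. It is the tensor product of a rank one local system of finite order with the pull-back of the truncated logarithm variation on $(\CC^*)^{p+1}$. So it is admissible. Up to a factor $2\pi i$, the maps $\lambda_i$ and $\sigma$ are morphisms $\cV\to\cV(-1)$.

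Near $P$ we have $\cV_\emptyset=\cL_b\otimes S/\gm^N$ and $\cV_P=\cL_{<b}\otimes S/\gm^N$, and the two extensions agree away from $P$. The forms $d\log(f-c)$ and $d\log f$ act in the same way on $\Omega^\bullet\otimes Q_b$, since they differ near $P$ by a section of $\Omega^1(-P)$. Thus the truncation of $\cB_b$ is the quotient of the logarithmic complex of $\cV_\emptyset$ by that of $\cV_P$.

For $b=0$, the same holds for $\cB_0/\sigma\cB_0$ and $\cV/\sigma\cV$. The latter variation extends to $U$, and its logarithmic complex along $D$ is the truncation of $\cA$. If $f$ is constant, only this last complex occurs. The injections and surjections involved are strict for $F$. Hence $K_{b,N}$ is filtered quasi-isomorphic to a total complex as in Proposition \ref{saito}, and the first assertion follows from \eqref{rees}.

Deligne's bigrading \cite{D} gives a functorial decomposition $H^m(X,K_{b,N})=\bigoplus_aI_N^a$ with $F^r=\bigoplus_{a\ge r}I^a_N$. The maps $\lambda_i$ and $\sigma$ send $I^a_N$ into $I^{a-1}_N$. The morphism from level $N+1$ to level $N$ is bijective on $F^a$ when $N>n-a$, and therefore identifies $I^a_{N+1}$ with $I^a_N$. Let $J^m_{b-a}$ be this common space. Then $J^m$ is stable under $R[\sigma]$, and $H^m(X,\gr_\beta C)=\bigoplus_{k\ge0}\theta^kJ^m_{\beta-k}$.

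It remains to prove finiteness. Since $X$ is projective, Lemma \ref{graded} shows that $H^m(X,\gr C)$ is finitely generated over $R[\sigma,\theta]$. The sheaf $Q_b$ is a successive extension of sheaves $\cO_E(\Delta)$, one for each $E\subset P$ such that $L_E(\alpha)+be_E$ is an integer, and $m_E$ is this integer. By \eqref{res}, $L_E(\lambda)+e_E\sigma$ kills the cohomology of the corresponding subquotient of $\cB_b$. So $H^m(X,\gr C)$ is killed by
\[
\sigma\prod_{E\subset P}\bigl(\sigma+L_E(\lambda)/e_E\bigr),
\]
which is monic in $\sigma$. It is therefore finitely generated over $R[\theta]$, and its quotient $J^m$ by $\theta$ is finitely generated over $R$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
We show that the spectral sequence of $V_\bullet C$ degenerates at $E_1$. Otherwise, its first nonzero differential is a map $\phi:J^m[\theta]\to J^{m+1}[\theta]$ of some degree $-\delta<0$. It is $R[\theta]$-linear and commutes with $t$, so that
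\[
\sigma\phi-\phi\sigma=\delta\theta\phi .
\]
Since $J^m$ is finitely generated, $\phi$ is a polynomial in $\theta$. The right side then has larger degree in $\theta$ than the left side, which is absurd.

This proves (1), and shows that $J^m$, with degrees shifted by $m$, is a splitting of $G^m_\alpha$. Theorem \ref{lift} gives (2).

For (3), consider the $\CC[s]$-module
\[
H^m_\alpha:=G^m_\alpha/(\theta-1)G^m_\alpha=H^m\bigl(X,C/(\theta-1)C\bigr).
\]
The equality holds because $\theta-1$ is injective on $G^{m+1}_\alpha$. By (2), $H^m_\alpha\simeq W$ is finitely generated, and it admits a grading for the variables $s-\alpha$. On the other hand, it depends on $\alpha$ only through the integers $\lfloor L_E(\alpha)\rfloor$, $E\not\subset P$. If $\alpha$ is on no wall, it is thus equal to $H^m_{\alpha'}$ for all rational $\alpha'$ near $\alpha$. These points are Zariski dense, so the module is locally free at one of them, say $\alpha'$. But it admits a grading for the variables $s-\alpha'$, and a finitely generated graded module which is free at the origin has a homogeneous basis. So $H^m_\alpha$ is free, and by the same remark $W$ has a homogeneous basis.

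The degrees of this basis are nonnegative, because $V_{\beta-m}C^q=0$ for $\beta<0$ and $q\le m$. Since all the $J^m$ are free, $J^m/(\lambda)J^m=H^m(X,\gr C/(\lambda,\theta))$. By \eqref{grC}, the part of this complex of degree $\beta>0$ is $(\Omega^\bullet\otimes Q_{\beta+\bullet},-df)$. It is exact, because $df/f$ vanishes nowhere on $P$ as a section of $\Omega^1$. After the shift by $m$, the degrees are therefore at most $m$.\qed

\section{The case of a tame function}\label{tame}

Let $p=0$. There are no walls, and we drop $\alpha$ from the notation. By Theorem \ref{main} and Lemma \ref{compare}, $G^m$ is a lattice in the Gauss--Manin system
\[
G^m[\theta^{-1}]=H^m\bigl(U,(\Omega_U^\bullet[\theta,\theta^{-1}],\theta d-df)\bigr).
\]
Put $\tau=1/\theta$. The $\CC[\tau]$-lattices $\bigoplus_{k\in\ZZ,\,\gamma+k\le\beta}\theta^kW_\gamma$ form its Malgrange--Kashiwara filtration at $\tau=0$. Indeed, $\tau\partial_\tau+\beta$ acts on the graded piece of index $\beta$ as $-\tau\sigma$, which is nilpotent since $\dim W<\infty$. So the degrees of $W$ are the spectrum of $G^m$, and a homogeneous basis of $W$ is very good, in the sense of \cite[\S\S1, 5]{S}.

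When $U$ is affine, the usual Brieskorn module $G_0$ is the image of $\Omega^n_U(U)[\theta]$ in $G^n[\theta^{-1}]$. It contains $G^n$.

\begin{proposition}
If $U$ is affine, $f$ has isolated critical points and $G_0$ is finitely generated over $\CC[\theta]$, then $G_0=G^n$.
\end{proposition}

\begin{proof}
The complex $C/\theta C$ is $\cO_X$-linear. Its cohomology is supported on the disjoint union of the critical set and a closed subset of $D$. Hence $H^n(X,C/\theta C)$ maps onto $\Omega^n_U(U)/df\wedge\Omega^{n-1}_U(U)$. As $G^{n+1}$ has no torsion, $G^n$ maps onto $H^n(X,C/\theta C)$. It follows that $G_0=G^n+\theta G_0$. Since a power of $\theta$ kills $G_0/G^n$, this quotient is zero.
\end{proof}

The hypotheses hold for cohomologically tame and for M-tame functions (\cite[\S10]{S}, \cite{NS}). So Theorem \ref{main} contains the existence of very good bases in these cases.

\section{Good bases for the Mellin transform in several variables}\label{secmellin}

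Now let $f=0$ and let $p$ be arbitrary. Put
\[
\gM^m=H^m\Bigl(U,\bigl(\Omega_U^\bullet\otimes\CC(s),\ d+\sum s_i\,d\log h_i\bigr)\Bigr).
\]
Let $1_i$ be the $i$th unit vector. The shift $T_i(\varphi(s)\omega)=\varphi(s+1_i)h_i\omega$ acts on $\gM^m$. Write $E^\circ$ for the complement in $E$ of the other components of $D$, and set
\[
\Gamma_\alpha(s)=\prod_{L_E\ne0}\Gamma\bigl(L_E(s)-\lfloor L_E(\alpha)\rfloor\bigr)^{-\chi(E^\circ)} .
\]

\begin{theorem}\label{mellin}
If $\alpha$ lies on no wall, $H^m_\alpha$ is a free $\CC[s]$-lattice in $\gM^m$. In any basis of $H^m_\alpha$, the matrix $T_i^{(m)}$ of $T_i$ and its inverse have poles only on the walls which separate $\alpha$ from $\alpha-1_i$. Moreover
\[
\prod_m\bigl(\det T_i^{(m)}\bigr)^{(-1)^m}=c_i\,\frac{\Gamma_\alpha(s+1_i)}{\Gamma_\alpha(s)},\qquad c_i\in\CC^* .
\]
\end{theorem}

The $\Gamma$ factors are those of \cite{LS} and \cite{ST}. The theorem adds a free lattice in each degree on which they are attained.

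\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma \ref{compare}. The operator $T_i$ carries a basis of $H^m_\alpha$ to a basis of $H^m_{\alpha-1_i}$, so we must compare these two lattices. We pass from one divisor to the other by adding or removing one component at a time. The complexes attached to $\Delta-E$ and to $\Delta$ differ by $K=\Omega^\bullet\otimes\cO_E(\Delta)[s]$. By \eqref{res}, the cohomology of $K$ is killed by $\ell=L_E(s)-m_E$, which defines a separating wall. This proves the second assertion.

The contribution of such a step to the determinant is $\ell^{\pm\chi}$, with the plus sign when $E$ is removed. Here $\chi$ is the alternating sum of the lengths of the $H^m(X,K)$ at the generic point of $\ell=0$. The subcomplex $\Ker\iota+\ell K$ is contracted by $\iota/\ell$. In degree $q$, the quotient of $K$ by it is
\[
\Omega^{q-1}_E(\log(D-E))\otimes\cO_E(\Delta)\otimes\CC[s]/(\ell).
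\]
By Riemann--Roch, the alternating sum of the Euler characteristics of these sheaves does not depend on the line bundle $\cO_E(\Delta)$. Taking the trivial one gives $\chi=-\chi(E^\circ)$. Since $\Gamma(\ell+1)=\ell\,\Gamma(\ell)$, the two sides of the formula have the same divisor.
\end{proof}

\section{The determinant for an arbitrary polynomial}

Let $f$ be any nonconstant polynomial on $\Af^n$, $n\ge2$, and put $U'=\Af^n-f^{-1}(0)$. Let $\gM$ be the cohomology in degree $n$ of the Aomoto complex $(\Omega_{U'}^\bullet(U')\otimes\CC(s),\ d_s=d+s\,df/f)$. Let $r$ be its dimension and $T$ its shift operator. We denote by $\SP_\infty(z)=\prod_j(z+\beta_j)$ the spectral polynomial of the lattice $G^n$ attached to $(\Af^n,f)$ in \S\ref{tame}. The spectral polynomial at zero, $\SP_0(z)=\prod_i(z+a_i)$, is defined in \eqref{sp} below.

\begin{theorem}\label{det}
There are forms $\omega_1,\dots,\omega_r\in\Omega^n_{U'}(U')$ whose classes are a basis of $\gM$ in which
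\[
\det T=c\,(s+1)^r\,\frac{\SP_0(s+1)}{\SP_\infty(s+1)},\qquad c\in\CC^*.
\]
\end{theorem}

\subsection*{The two spectra}
Take a compactification of $(\Af^n,f)$ as in \S\ref{setup}, and blow it up over $f=0$ to obtain a compactification $X$ of $U'$. Write $\dv f=Z-P$. We apply \S\ref{secmellin} to $U'$ with the single invertible function $f$ and no exponential factor.

For $x\in\QQ$, let $C(x)$, $G(x)$ and $H(x)$ denote $C$, $G^n_\alpha$ and $H^n_\alpha$ for $\alpha=-x$. The divisor used in $C(x)$ is $\lfloor xP-xZ\rfloor$, and $G(x)$ is a graded module. Put
\[
J(x)=G(x)/\theta G(x)=H^n(X,C(x)/\theta).
\]
This is a graded $\CC[\lambda]$-module, where $\lambda\equiv\theta s$ does not depend on $x$ modulo $\theta$. It is the graded module of $H(x)$ for the filtration by the images of the homogeneous parts of $G(x)$. By Theorem \ref{main}(2) it is also isomorphic to $H(x)$, with $\lambda=s+x$. The shift $T$ identifies the objects at $x$ with those at $x+1$.

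Let $\Sigma\supset\ZZ$ be the set of $x$ such that $-x$ is a wall. For $x\in\Sigma$ put $x^\pm=x\pm\varepsilon$, with $\varepsilon$ a small positive rational number. The $C(x^\pm)$ are subcomplexes of $C(x)$. The quotient is supported on $Z$ for $x^+$ and on $P$ for $x^-$. By \eqref{res}, its cohomology is killed by a power of $\theta(s+x)$, also modulo $\theta$. The cohomology of $C(x^\pm)/\theta$ is free in all degrees. So the connecting maps vanish, and we get exact sequences
\begin{equation}\label{psi}
\begin{gathered}
0\to J(x^+)\to J(x)\to\Psi_0(x)\to0,\\
0\to J(x^-)\to J(x)\to\Psi_\infty(x)\to0 .
\end{gathered}
\end{equation}
The graded spaces $\Psi_0(x)$ and $\Psi_\infty(x)$ are the $H^n$ of the two quotient complexes modulo $\theta$. Their dimensions $d_0(x)$ and $d_\infty(x)$ are finite.

\begin{lemma}\label{integer}
If $x\in\ZZ$, then $J(x^+)\subset\lambda J(x)$.
\end{lemma}

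\begin{proof}
We may take $x=0$. The map $H(0^+)\to H(0)/sH(0)\subset H^n(U',\CC)$ factors through $H^n(X,\Omega^\bullet(-Z_{\rm red}))$. View $f$ as a map to $\PP^1$. The last space is the cohomology of the extension by zero across $0$ of $Rf_*\CC_{\Af^n}|_{\PP^1-\{0\}}$. So its map to $H^n(U',\CC)$ factors through $H^n(\Af^n,\CC)=0$.

Thus the graded map $G(0^+)\to G(0)/\lambda G(0)$ vanishes at $\theta=1$. Its target has no $\theta$-torsion by Theorem \ref{main}(2), so the map is zero.
\end{proof}

Let $q_1,\dots,q_r$ be the degrees of a homogeneous basis of $J(0^+)$. For $x\in\ZZ$, choose homogeneous elements of $J(x)$ whose products by $\lambda$ form a basis of $J(x^+)$. They span a free submodule; let $\Phi(x)$ be the quotient of $J(x)$ by it. It is the quotient of $\Psi_0(x)$ by $r$ independent elements of degrees $q_j-1$. For $x\in\Sigma-\ZZ$, put $\Phi(x)=\Psi_0(x)$. With $b$ running over $\Sigma\cap(0,1]$, we have
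\begin{equation}\label{sp}
\begin{aligned}
\SP_0(z)&:=\prod_{b,q}(z+b+q)^{\dim\Phi(b)_q},\\
\SP_\infty(z)&=\prod_{b,q}(z+b+q)^{\dim\Psi_\infty(b)_q}.
\end{aligned}
\end{equation}

Let us check the second formula. For $0\le b<1$, the complex $C(b)/C(b^-)$ is the complex $\cB_b$ attached to $(\Af^n,f)$, with $\sigma=-\lambda$. Lemma \ref{graded} then gives the factors with $0<b<1$. For $m>0$ we have $H^m(\cA/\theta)=\gr_FH^m(\Af^n,\CC)=0$. As $n\ge2$, this gives $H^n(\cK_0/\theta)=H^n(\sigma\cB_0/\theta)$, which is $\Psi_\infty(0)\simeq\Psi_\infty(1)$ with degrees raised by one. These are the factors with $b=1$.

\begin{rem}
The polynomials \eqref{sp} are the usual Hodge spectra. Exterior product with $df/f$ is a filtered quasi-isomorphism, up to a shift, from Steenbrink's relative logarithmic complex to our quotient complex. So by \cite{SZ}, $\bigoplus_b\Psi_0(b)_q$ is $\gr_F^{n-1-q}$ of the limit of $H^{n-1}(f^{-1}(u))$ as $u\to0$, and similarly at infinity. If $B$ is a small disc around $0$, then $J(0^+)/\lambda J(0^+)$ is $\gr_F$ of $H^n(\Af^n,f^{-1}(B))=H^{n-1}(f^{-1}(B))$. Hence $\Phi$ describes the vanishing cohomology. For tame $f$, $\SP_0$ is the product of the spectral polynomials of the singular points of $f^{-1}(0)$, with spectra in $(0,n)$. The proof below uses only \eqref{sp}.
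\end{rem}

\subsection*{Proof of Theorem \ref{det}}
If $r=0$, then $J(x^\pm)=0$ and $\SP_0=\SP_\infty$. Assume $r>0$. We construct an element $\delta\in\bigwedge^r\gM$ which satisfies the required difference equation, and then show that it is a product of forms. The sign $\doteq$ means equality up to a nonzero constant.

\subsubsection*{Step 1: the element $\delta$}
For $x\in\QQ$, let $\delta_x$ generate the $r$th exterior power of the image of $H(x)$ in $\gM$. For $x\in\Sigma$, let $\kappa(x)$ be the dimension of the torsion of $H(x)\simeq J(x)$. By \eqref{psi}, $H(x^+)$ and $H(x^-)$ have colengths $d_0(x)$ and $d_\infty(x)$ in $H(x)$, and the quotients are supported at $s=-x$. Hence
\begin{equation}\label{cross}
\delta_{x^+}\doteq(s+x)^{d_0(x)-\kappa(x)}\delta_x,\qquad
\delta_{x^-}\doteq(s+x)^{d_\infty(x)-\kappa(x)}\delta_x .
\end{equation}
For $x\notin\Sigma$ put
\[
g_x(s)=\prod_{y\in\Sigma,\ x<y<x+1}\Gamma(s+y)^{d_0(y)-d_\infty(y)},
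\]
and let
\[
g(s)=\Gamma(s+1)^r\,\frac{\prod_i\Gamma(s+1+a_i)}{\prod_j\Gamma(s+1+\beta_j)} .
\]
The quotient $g/g_x$ is a rational function by \eqref{sp}. By \eqref{cross}, $\delta=(g/g_x)\delta_x$ does not depend on $x\notin\Sigma$, up to a constant. Since $T\delta_x\doteq\delta_{x+1}$ and $g_x(s+1)=g_{x+1}(s)$, we get
\[
T\delta\doteq\frac{g(s+1)}{g(s)}\,\delta=(s+1)^r\,\frac{\SP_0(s+1)}{\SP_\infty(s+1)}\,\delta .
\]
Let $\cF\subset\gM$ be the image of $\Omega^n_{U'}(U')$. It suffices to write $\delta=\omega_1\wedge\dots\wedge\omega_r$ with $\omega_j\in\cF$.

\subsubsection*{Step 2: $\delta$ at finite distance}
The module $\cN=\CC[s]\cF$ contains the image of every $H(x)$. We claim that $\delta\in\bigwedge^r\Lambda$ for some finitely generated $\CC[s]$-module $\Lambda\subset\cN$. The finitely many poles of $\delta/\delta_{0^+}$ lie in $-\Sigma$. So it is enough to show that $\delta/\delta_x$ is regular at $s=-x$ for each $x\in\Sigma$.

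The function $g_{x^+}$ is finite and nonzero at $-x$. By \eqref{cross}, the order of $\delta/\delta_x$ there is $\ord_{-x}g+d_0(x)-\kappa(x)$. Count only the $a_i$ and $\beta_j$ in $x+\ZZ$. Then $d_0(x)$ is the number of the $a_i$, increased by $r$ if $x\in\ZZ$. So the order is at least
\[
\#\{i\mid a_i\ge x\}+\#\{j\mid\beta_j<x\}-\kappa(x).
\]
Both $\Phi(x)$ and $\Psi_\infty(x)$ are quotients of $J(x)$ by free submodules. The torsion of $J(x)$ therefore embeds in both, as a graded space. Let $b\in(0,1]$ be congruent to $x$. The part of the torsion in degrees $q\ge x-b$ has dimension at most the first term, and the remaining part has dimension at most the second. So the order is nonnegative.

\subsubsection*{Step 3: $\delta$ at infinity}
Let $\omega\in\Omega^n_{U'}(U')$. For every large integer $k$, we have $f^k\omega=d\xi$ with $\xi$ a polynomial form, and
\[
d_s(f^{-k}\xi)=\omega+(s-k)f^{-k-1}df\wedge\xi .
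\]
So $\omega/(s-k)\in\cF$. Below, $\Pi$ always denotes a product of distinct factors $s-k$, where the integers $k$ are large enough for the finitely many forms concerned. Partial fractions give, for $\varphi\in\CC[s]$,
\begin{equation}\label{forms}
v\in\sum_{i\le q}s^i\cF,\quad\deg\varphi+q\le\deg\Pi\quad\Longrightarrow\quad\frac{\varphi}{\Pi}\,v\in\cF .
\end{equation}

Lift a homogeneous basis of $J(0^+)$ to homogeneous elements of $G(0^+)$, and set $\theta=1$. This gives a basis $e_1,\dots,e_r$ of $H(0^+)$. Restriction to the affine variety $U'$ shows that $e_j\in\sum_{i\le q_j}s^i\cF$. So $v_j=e_j/\Pi_j$ belongs to $\cF$ for some $\Pi_j$ of degree $q_j$. We have
\[
\delta\doteq\rho\;v_1\wedge\dots\wedge v_r,\qquad\rho=\frac{g}{g_{0^+}}\prod_j\Pi_j .
\]
As $\Gamma(s+1+b+q)/\Gamma(s+b)$ has degree $q+1$,
\begin{align*}
\deg\rho&=\sum_jq_j+\sum_{b,q}(q+1)\bigl(\dim\Phi(b)_q-\dim\Psi_\infty(b)_q\bigr)\\
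&=\sum_{b,q}(q+1)\bigl(\dim\Psi_0(b)_q-\dim\Psi_\infty(b)_q\bigr).
\end{align*}
By \eqref{psi}, the last difference is $\dim J(b^-)_q-\dim J(b^+)_q$. Its sum over $b$ is $\dim J(0^+)_q-\dim J(1^+)_q=0$. Thus $\rho$ is regular at infinity.

\subsubsection*{Step 4: factorization}
Enlarge $\Lambda$ so that it contains the $v_j$. Let $\cE$ be the vector bundle on $\PP^1$ given by $\Lambda$ on the affine line and by the basis $(v_j)$ at infinity. The $v_j$ are global sections which span it generically, so $\cE\simeq\bigoplus\cO(k_j)$ with all $k_j\ge0$. By Steps 2 and 3, $\delta$ is a section of $\det\cE$, that is, a binary form of degree $\sum k_j$. Factoring it into forms of degrees $k_j$ gives $\delta=\omega_1\wedge\dots\wedge\omega_r$ with $\omega_j\in H^0(\PP^1,\cE)$.

It remains to see that $H^0(\PP^1,\cE)\subset\cF$. A section is an element $v=\sum\rho_jv_j$ of $\sum_{i\le q}s^i\cF$, for some $q$, whose coefficients $\rho_j$ are regular at infinity. Let $\psi$ be a common denominator of the $\rho_j$. Take $\Pi$ of degree at least $q+\deg\psi$, and let $\varphi$ be the remainder of $\Pi$ modulo $\psi$. Then
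\[
v=\frac{\varphi}{\Pi}\,v+\sum_j\frac{(\Pi-\varphi)\rho_j}{\Pi}\,v_j .
\]
Each $(\Pi-\varphi)\rho_j$ is a polynomial of degree at most $\deg\Pi$. All the terms lie in $\cF$ by \eqref{forms}.\qed

\begin{rems}\mbox{}
\begin{enumerate}
\item Suppose that $0$ is not a singular point of the Gauss--Manin system of $f$. Then one may instead take a very good basis of $G^n$, whether $f$ is tame or not. It consists of polynomial forms, since $\theta\,d\xi=df\wedge\xi$ in $G^n[\theta^{-1}]$. The computation of \cite[\S7]{S} gives $(s+1)(A_1+s+1)^{-1}A_0$ for the matrix of $T$.
\item For $f=xy(1-x-y)$ we have $r=1$, $\SP_0(z)=(z+1)^3$ and $\SP_\infty(z)=(z+\frac23)(z+1)^2(z+\frac43)$. One can take $\omega_1=xy\,dx\wedge dy$. Indeed, the integral of $f^s\omega_1$ over the triangle is $I(s)=\Gamma(s+1)\Gamma(s+2)^2/\Gamma(3s+5)$, and
\[
\frac{I(s+1)}{I(s)}=\frac{(s+1)(s+2)}{27\,(s+\frac53)(s+\frac73)} .
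\]
\end{enumerate}
\end{rems}

\end{document}
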